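# Boundary conditions as mean-zero conditions: a short proof of the PIE representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peet proved that a coupled linear PDE on an interval, with admissible boundary conditions, is equivalent to an explicit partial integral equation (PIE) with no boundary conditions, and he deduced a Lyapunov test for stability. We give a short, self-contained proof of both results, with the same hypotheses and conversion formulae. The idea is that an admissible boundary condition says that the tangent lines of the state have weighted mean zero. The conversion formulae then follow from one line of calculus. The same argument handles arbitrary orders and nonlocal boundary conditions.

## 1. Introduction

The main theorem of Peet [1] inverts $\mathcal D=\operatorname{diag}(I,\partial_s,\partial_s^2)$ on the domain of a PDE. It gives explicit integral operators $\mathcal T$ and $\mathcal H$ that recover a state $x$ and its first derivatives from $\mathcal Dx$. The equivalence of the PDE with a PIE, and the stability test, rest on this inversion.

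### Known proofs

- **Taylor expansion at an endpoint.** Peet derives Taylor's formula with integral remainder, solves for the boundary values at the left endpoint, and substitutes them back using a composition calculus for integral operators. A second computation differentiates the result and checks the boundary conditions. A third produces $\mathcal H$. The extensions to higher orders and to integral and periodic conditions [2, 3, 4] follow this plan.
- **Variation of constants.** The recent treatments of Jagt and Peet [5, 6], for components of equal order, cite the Green's function theorem of Gohberg, Goldberg and Kaashoek [7, §XIV.3, Theorem 3.1]. The classical proof of that theorem solves a first-order initial value problem, determines the initial value from the boundary conditions, and substitutes it back.
- **The projector formula.** The most economical form of this argument that I know writes the inverse as $(I-P)J$, as in Rosenkranz and Regensburger [8]. Here $J$ solves the initial value problem, and $P$ projects onto $\ker\mathcal D$ along the domain. To obtain Peet's formulae one must still establish the integral formula for $J$, compute its boundary values, compose with $P$, and differentiate to get $\mathcal H$.

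All three first solve a problem with the wrong boundary conditions explicitly, and then compute a correction.

### What is new

The contribution is a proof that does without this intermediate problem. Let $c(s)$ be the coefficient vector of the tangent line of the state at $s$. Peet's admissibility hypothesis says that the boundary condition can be written as

$$\Pi_a\,c(a)+\Pi_b\,c(b)=0,\qquad\text{with}\qquad \Pi_a+\Pi_b=I .$$

Therefore

$$c(s)=\Pi_a\big(c(s)-c(a)\big)+\Pi_b\big(c(s)-c(b)\big)=\Pi_a\int_a^s c'-\Pi_b\int_s^b c' .$$

This is already in partial integral form, and it contains both $\mathcal T$ and $\mathcal H$. No Taylor remainder formula is needed, and no unknown boundary values are eliminated. No integrals are interchanged, no integral operators are composed, and no kernel is differentiated. The inversion uses only the product rule and the fundamental theorem of calculus.

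The ingredients are classical. The coordinates $c$ are Lagrange's varying constants. Averaging Taylor polynomials against a scalar weight is the idea behind Sobolev's integral representation (see Burenkov [9]). The identity above is a matrix-weighted form of Montgomery's identity (see [10]). The factored form of the resulting kernels is known from [7, 11]. To my knowledge, the PIE theorem has not previously been proved by taking the boundary condition itself as the averaging weight. No result from the references is used in the proofs below.

## 2. The theorem

Functions are defined on $[a,b]$, primes denote $\partial_s$, and tuples denote column vectors. Unlabelled norms and inner products are those of $L_2$. Functions in $H^1$ are identified with their absolutely continuous representatives.

### The PDE

Let $n=n_0+n_1+n_2$ and $m=n_1+2n_2$. Let

$$W=L_2^{n_0}\times (H^1)^{n_1}\times (H^2)^{n_2},\qquad \|x\|_W^2=\|x\|^2+\|(x_1',x_2')\|^2+\|x_2''\|^2 .$$

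For $x=(x_0,x_1,x_2)\in W$ put

$$
\begin{aligned}
\mathcal Dx&=(x_0,\;x_1',\;x_2''),\\
\Gamma x&=\big(x_1(a),\,x_1(b),\,x_2(a),\,x_2(b),\,x_2'(a),\,x_2'(b)\big),\\
\mathcal Lx&=A_0\,x+A_1\,(x_1',x_2')+A_2\,x_2'',
\end{aligned}
$$

where the $A_i$ are bounded measurable matrix functions of $s$. Given $B\in\mathbb R^{m\times 2m}$, the PDE is

$$\dot x(t)=\mathcal Lx(t),\qquad x(t)\in X:=\{x\in W: B\,\Gamma x=0\}.$$

### The conversion formulae of [1]

For bounded measurable matrix functions $N_0,N_1,N_2$, the *3-PI operator*

$$\big(\mathcal P_{\{N_0,N_1,N_2\}}v\big)(s)=N_0(s)v(s)+\int_a^sN_1(s,\theta)v(\theta)\,d\theta+\int_s^bN_2(s,\theta)v(\theta)\,d\theta$$

is bounded on $L_2$, by the Cauchy–Schwarz inequality. Define

$$
T=\begin{bmatrix}I&0&0\\ I&0&0\\ 0&I&0\\ 0&I&(b-a)I\\ 0&0&I\\ 0&0&I\end{bmatrix},\qquad
Q(\theta)=\begin{bmatrix}0&0&0\\ 0&I&0\\ 0&0&0\\ 0&0&(b-\theta)I\\ 0&0&0\\ 0&0&I\end{bmatrix},
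$$

$$
K(s)=\begin{bmatrix}0&0&0\\ I&0&0\\ 0&I&(s-a)I\end{bmatrix},\qquad
V=\begin{bmatrix}0&0&0\\0&0&I\end{bmatrix}.
$$

The block columns of $T,K,V$ have widths $n_1,n_2,n_2$. Those of $Q$, and of the $G_i$ below, have widths $n_0,n_1,n_2$. The block rows of $T$ and $Q$ match $\Gamma x$, those of $K$ match $x$, and those of $V$ match $(x_1',x_2')$.

The boundary condition is *admissible* if $BT$ is invertible. In that case set

$$
\begin{aligned}
G_0&=\operatorname{diag}(I,0,0), & G_2&=-K(s)(BT)^{-1}BQ(\theta), & G_1&=\operatorname{diag}(0,I,(s-\theta)I)+G_2,\\
G_3&=\begin{bmatrix}0&I&0\\0&0&0\end{bmatrix}, & G_5&=-V(BT)^{-1}BQ(\theta), & G_4&=\begin{bmatrix}0&0&0\\0&0&I\end{bmatrix}+G_5,
\end{aligned}
$$

and

$$\mathcal T=\mathcal P_{\{G_0,G_1,G_2\}},\qquad \mathcal H=\mathcal P_{\{G_3,G_4,G_5\}},\qquad \mathcal A=A_0\mathcal T+A_1\mathcal H+\begin{bmatrix}0&0&A_2\end{bmatrix}.$$

Thus $\mathcal A$ is the 3-PI operator with parameters $A_0G_0+A_1G_3+[\,0\ \ 0\ \ A_2\,]$, $A_0G_1+A_1G_4$ and $A_0G_2+A_1G_5$, as in [1]. The PIE is

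$$\mathcal T\dot v(t)=\mathcal Av(t),\qquad v(t)\in L_2^n .$$

### Solutions

In [1], solutions are required to be differentiable for $t\ge0$, but the norm is not specified. We treat both natural conventions.

- **(S)** The PDE solution $x$ is differentiable in $W$, and the PIE solution $v$ is differentiable in $L_2$.
- **(L)** The functions $x$ and $\mathcal Tv$ are differentiable in $L_2$, and $\mathcal T\dot v$ means $\frac{d}{dt}(\mathcal Tv)$, as in [2].

**Theorem 1 (Peet).** *Suppose $BT$ is invertible. Under either convention the following hold.*

**(a) Inversion.** *The map $\mathcal D:X\to L_2^n$ is a bijection with inverse $\mathcal T$. For every $x\in X$,*

$$x=\mathcal T\mathcal Dx,\qquad (x_1',x_2')=\mathcal H\mathcal Dx,\qquad \mathcal Lx=\mathcal A\mathcal Dx. \tag{1}$$

**(b) Unitarity.** *With the inner product $\langle x,y\rangle_X=\langle\mathcal Dx,\mathcal Dy\rangle$, the space $X$ is a Hilbert space and $\mathcal T:L_2^n\to X$ is unitary. The norms $\|\cdot\|_X$ and $\|\cdot\|_W$ are equivalent on $X$.*

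**(c) Equivalence.** *A function $v$ solves the PIE with initial value $v^0$ if and only if $x=\mathcal Tv$ solves the PDE with initial value $\mathcal Tv^0$. Every PDE solution arises in this way. For given $C,\omega$, all PDE solutions satisfy $\|x(t)\|_X\le Ce^{-\omega t}\|x(0)\|_X$ if and only if all PIE solutions satisfy $\|v(t)\|\le Ce^{-\omega t}\|v(0)\|$. The same holds with $\|\cdot\|_W$ in place of $\|\cdot\|_X$, up to a change of $C$.*

**(d) Stability test.** *Let $\alpha>0$ and $\delta\ge0$. Suppose a bounded self-adjoint operator $\mathcal P$ on $L_2^n$, for instance a 3-PI operator, satisfies*

$$\mathcal P\ge\alpha I,\qquad \mathcal A^*\mathcal P\mathcal T+\mathcal T^*\mathcal P\mathcal A\le-\delta\,\mathcal T^*\mathcal T .$$

*Then, with $\zeta=\|\mathcal P\|$, every PDE solution satisfies*

$$\|x(t)\|^2\le\frac{\zeta}{\alpha}\,e^{-\delta t/\zeta}\,\|x(0)\|^2 .$$

## 3. The proof

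### Part (a)

**Step 1. Pass to the tangent line.** For $x\in W$ put $v=\mathcal Dx$ and

$$c=\big(x_1,\;\;x_2-(s-a)x_2',\;\;x_2'\big)\in (H^1)^m .$$

The last two entries are the intercept at $a$ and the slope of the tangent line to $x_2$ at $s$. By the product rule,

$$c'=Ev,\qquad E(s)=\begin{bmatrix}0&I&0\\0&0&(a-s)I\\0&0&I\end{bmatrix}.$$

Write $T=T_a+T_b$, where $T_a$ keeps block rows 1, 3, 5 of $T$ and $T_b$ keeps block rows 2, 4, 6, the other rows being zero. The definition of $c$ gives

$$x=G_0v+Kc,\qquad (x_1',x_2')=G_3v+Vc,\qquad \Gamma x=T_a\,c(a)+T_b\,c(b). \tag{2}$$

**Step 2. Read the boundary condition as a mean.** The matrices $\Pi_a=(BT)^{-1}BT_a$ and $\Pi_b=(BT)^{-1}BT_b$ sum to $I$. Define the mean

$$\bar c=\Pi_a\,c(a)+\Pi_b\,c(b).$$

By (2), $\bar c=(BT)^{-1}B\,\Gamma x$. Hence $x\in X$ if and only if $\bar c=0$. Since the weights sum to $I$,

$$c(s)-\bar c=\Pi_a\int_a^sEv\,d\theta-\Pi_b\int_s^bEv\,d\theta. \tag{3}$$

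For $x\in X$, equations (2) and (3) say that

$$x=\mathcal P_{\{G_0,\;K\Pi_aE,\;-K\Pi_bE\}}\,v,\qquad (x_1',x_2')=\mathcal P_{\{G_3,\;V\Pi_aE,\;-V\Pi_bE\}}\,v,$$

where $K=K(s)$ and $E=E(\theta)$. These two operators are $\mathcal T$ and $\mathcal H$, because $\Pi_a=I-\Pi_b$ and

$$T_bE=Q,\qquad KE=\operatorname{diag}(0,I,(s-\theta)I),\qquad VE=\begin{bmatrix}0&0&0\\0&0&I\end{bmatrix}.$$

This proves the first two identities in (1). The third follows from the definition of $\mathcal A$.

**Step 3. Subtract the mean.** Given $v\in L_2^n$, take primitives to get some $y\in W$ with $\mathcal Dy=v$. Let $q\in\mathbb R^m$ be its mean $\bar c$. The function $K(\cdot)q$ is annihilated by $\mathcal D$ and has $c\equiv q$. So $y-Kq$ has mean zero, lies in $X$, and is mapped to $v$. Thus $\mathcal D:X\to L_2^n$ is onto. By (1) it has the left inverse $\mathcal T$, which is therefore its inverse. ∎

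### Part (b)

By (a), $\mathcal T$ is a linear bijection with $\langle\mathcal Tv,\mathcal Tw\rangle_X=\langle v,w\rangle$. So $X$ is a Hilbert space and $\mathcal T$ is unitary. By (1), with operator norms taken in $L_2$,

$$\|x\|_X^2\le\|x\|_W^2\le\big(\|\mathcal T\|^2+\|\mathcal H\|^2+1\big)\|x\|_X^2 .\qquad ∎$$

### Part (c)

By (a), the relation $x(t)=\mathcal Tv(t)$ is a bijection between $L_2^n$-valued functions and $X$-valued functions, and under it $\mathcal Lx(t)=\mathcal Av(t)$. Under (L), the PDE and the PIE are therefore the same equation.

Under (S), part (b) shows that $x$ is differentiable in $W$ exactly when $v$ is differentiable in $L_2$. In that case $\dot x=\mathcal T\dot v$, so the equations again agree.

The stability statements follow from $\|x(t)\|_X=\|v(t)\|$ and the equivalence of norms. ∎

### Part (d)

Let $x$ solve the PDE. Under either convention it is differentiable in $L_2$. Put $v=\mathcal Dx$ and $F(t)=\langle x(t),\mathcal Px(t)\rangle$. By (1),

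$$\dot F=2\langle\mathcal Tv,\mathcal P\mathcal Av\rangle\le-\delta\|\mathcal Tv\|^2=-\delta\|x\|^2\le-\frac\delta\zeta F .$$

So $e^{\delta t/\zeta}F(t)$ is nonincreasing, and

$$\alpha\|x(t)\|^2\le F(t)\le e^{-\delta t/\zeta}F(0)\le\zeta e^{-\delta t/\zeta}\|x(0)\|^2 .\qquad ∎$$

This completes the proof of Theorem 1. It does not depend on the remaining sections.

**Example.** Take one second-order component on $[0,1]$, with $x(0)=x(1)=0$. Then

$$K=\begin{bmatrix}1&s\end{bmatrix},\qquad E=\begin{bmatrix}-\theta\\1\end{bmatrix},\qquad \Pi_a=\begin{bmatrix}1&0\\-1&0\end{bmatrix},\qquad \Pi_b=\begin{bmatrix}0&0\\1&1\end{bmatrix}.$$

We get $G_1=K\Pi_aE=-\theta(1-s)$ and $G_2=-K\Pi_bE=-s(1-\theta)$. This is the Dirichlet Green's function.

## 4. Arbitrary orders and nonlocal conditions

The argument does not depend on the order being two, or on the mean having only two weights. We show this in a setting that includes the inhomogeneous integral conditions of [2, 3], as well as multipoint conditions. Green's functions for conditions of this type are known; see, for example, [12].

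Let $W=\prod_{i=1}^nH^{r_i}$ with integers $r_i\ge0$, and let $m=\sum_i r_i$. Put $v=\mathcal Dx=(x_i^{(r_i)})_i$, and let $z$ list the $m$ lower derivatives $x_i^{(j)}$, $0\le j<r_i$. Then $z'=Nz+Sv$ for constant matrices $N$ and $S$, where $N$ is a nilpotent shift. The tangent coordinates and their derivative are

$$c=e^{(a-s)N}z,\qquad c'=Ev,\qquad E(s)=e^{(a-s)N}S .$$

The exponentials are polynomials in $s$. Each $x_i^{(j)}$ with $0\le j\le r_i$ is an entry of $v$ or of $e^{(s-a)N}c$, so it suffices to find $c$.

Let $\nu$ be an $m\times m$ matrix of finite signed Borel measures on $[a,b]$, and let $h\in L_2^{m\times n}$. Define

$$\beta x=\int_{[a,b]}d\nu(\tau)\,z(\tau)+\int_a^bh\,v\,d\theta,\qquad M=\int_{[a,b]}d\nu(\tau)\,e^{(\tau-a)N}.$$

**Theorem 2.** *The map $(\mathcal D,\beta):W\to L_2^n\times\mathbb R^m$ is bijective if and only if $M$ is invertible. In that case, with $d\mu(\tau)=M^{-1}d\nu(\tau)\,e^{(\tau-a)N}$, every $x\in W$ satisfies*

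$$c(s)=M^{-1}\beta x+\int_a^b\Big[\big(\mathbf 1_{\theta<s}\,I-\mu((\theta,b])\big)E(\theta)-M^{-1}h(\theta)\Big]v(\theta)\,d\theta. \tag{4}$$

*Proof.* For $q\in\mathbb R^m$, let $p_q\in W$ be the vector of polynomials with $\mathcal Dp_q=0$ and $z(a)=q$. It has $c\equiv q$, so $\beta p_q=Mq$. If $M$ is singular, the map is therefore not injective.

Now let $M$ be invertible. Every $v$ equals $\mathcal Dy$ for some $y\in W$, and adding a suitable $p_q$ gives $\beta$ any prescribed value. So the map is onto.

The measure $\mu$ has total mass $I$, and

$$\int d\mu\,c=M^{-1}\Big(\beta x-\int_a^b hv\,d\theta\Big).$$

Average the identity

$$c(s)-c(\tau)=\int_a^b(\mathbf 1_{\theta<s}-\mathbf 1_{\theta<\tau})\,E(\theta)v(\theta)\,d\theta$$

against $d\mu(\tau)$. Since $\mu$ is finite and $Ev$ is integrable, Fubini's theorem applies and gives (4). Formula (4) shows that the map is injective. ∎

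In the setting of Theorem 1, $M=BT$, $h=0$, and $\mu$ has mass $\Pi_a$ at $a$ and mass $\Pi_b$ at $b$. Then (4) is (3).

## 5. Relation to the printed statements of [1]

**Misprints.** The inversion theorem in the arXiv text of [1] writes $\mathcal P_{\{G_0,G_2,G_2\}}$ where its proof uses $\mathcal P_{\{G_0,G_1,G_2\}}$. The decay estimate there omits the square on $\|x(t)\|$. That version fails at $t=0$ for small multiples of any solution with $x(0)\neq0$. Theorem 1 states the corrected forms.

**Differentiability.** Conventions (S) and (L) cannot be mixed. Consider $\dot x=-x'$ on $[0,1]$ with $x(t,0)=0$. The solution $x(t,s)=\max(s-t,0)$ is differentiable in $L_2$. Its PIE state $v(t,s)=\mathbf 1_{s>t}$ is not, because $\|v(t+\eta)-v(t)\|=\sqrt\eta$ for $0\le t<t+\eta\le1$.

**The semidefinite test.** The degree-bounded test of [1] enforces the hypotheses of (d) by requiring, for some $\epsilon,\delta>0$, that

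$$\mathcal P-\epsilon I\qquad\text{and}\qquad-\delta\mathcal T^*\mathcal T-\mathcal A^*\mathcal P\mathcal T-\mathcal T^*\mathcal P\mathcal A$$

lie in a cone $\Omega_d$. (The printed statement attaches the name $\mathcal P$ to the shifted operator. We use the intended coercive one.) The elements of $\Omega_d$, which [1] writes out through their kernels, are the operators

$$\mathcal Z^*\big(P_1+(s-a)(b-s)P_2\big)\mathcal Z .$$

Here $\mathcal Z$ is a fixed 3-PI operator with monomial entries, and $P_1,P_2$ are positive semidefinite matrices. The middle factor is positive semidefinite at every $s\in[a,b]$, so these operators are self-adjoint and nonnegative. By Theorem 1(d), feasibility of the test implies exponential stability in $L_2$.

## References

1. M. M. Peet, *A partial integral equation (PIE) representation of coupled linear PDEs and scalable stability analysis using LMIs*, Automatica 125 (2021); arXiv:1812.06794.
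2. S. Shivakumar, A. Das, S. Weiland, M. M. Peet, *Extension of the partial integral equation representation to GPDE input-output systems*, arXiv:2205.03735.
3. S. Shivakumar, A. Das, M. M. Peet, *Representation of linear PDEs with spatial integral terms as partial integral equations*, arXiv:2212.08119.
4. D. Jagt, S. Chernyshenko, M. M. Peet, *Representation and stability analysis of 1D PDEs with periodic boundary conditions*, arXiv:2503.22896.
5. D. S. Jagt, M. M. Peet, *A state-space representation of coupled linear multivariate PDEs and stability analysis using SDP*, arXiv:2508.14840.
6. D. S. Jagt, M. M. Peet, *Verifying well-posedness of linear PDEs using convex optimization*, arXiv:2604.00573.
7. I. Gohberg, S. Goldberg, M. A. Kaashoek, *Classes of Linear Operators, Vol. I*, Birkhäuser, 1990.
8. M. Rosenkranz, G. Regensburger, *Solving and factoring boundary problems for linear ordinary differential equations in differential algebras*, J. Symbolic Comput. 43 (2008). See also their survey with L. Tec and B. Buchberger, arXiv:1210.2950.
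9. V. I. Burenkov, *Sobolev's integral representation and Taylor's formula*, Trudy Mat. Inst. Steklov. 131 (1974), 33–38.
10. A. Aglić Aljinović, J. Pečarić, A. Vukelić, *The extension of Montgomery identity via Fink identity with applications*, J. Inequal. Appl. 2005, no. 1.
11. I. Gohberg, M. A. Kaashoek, *Time varying linear systems with boundary conditions and integral operators, I*, Integral Equations Operator Theory 7 (1984).
12. M. Rosenkranz, N. Serwa, *Green's functions for Stieltjes boundary problems*, arXiv:1505.01954.
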